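\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{restated}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}
\newenvironment{pnum}{\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt,topsep=3pt]}{\end{enumerate}}
\numberwithin{equation}{section}
\renewcommand\thepart{\Alph{part}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
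\newcommand{\cV}{\mathcal{V}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Proj}{\operatorname{\mathsf{Proj}}}
\newcommand{\sn}{\mathsf{sn}}
\newcommand{\vect}{\mathsf{vect}}
\newcommand{\svect}{\mathsf{svect}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ptr}{\mathrm{ptr}}
\newcommand{\FAA}{\mathfrak{F}_{\bar{\mathcal{A}}\boxtimes\mathcal{A}}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
\textbf{\large Correlators on Framed and $r$-Spin Surfaces in\\[0.5ex] Finite Rigid Logarithmic Conformal Field Theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
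Woike has shown that a special symmetric Frobenius algebra in a not necessarily semisimple modular category produces a consistent system of open-closed correlators. We show that the algebra need not be special, symmetric or Frobenius once the correlators may depend on a tangential structure. Every exact algebra or superalgebra yields open-closed correlators on framed surfaces. They descend to $r$-spin surfaces exactly when the $r$-th power of the Nakayama functor is trivial, which is always the case for some $r\ge 1$. We obtain in this way all systems whose closed sector is generated by the open one, so that for such systems exactness cannot be weakened. Moreover, every purely closed $r$-spin system with simple bulk algebra admits a boundary condition and comes from a simple algebra, unique up to Morita equivalence. For rational theories spin structures always suffice, whereas for logarithmic theories every value of $r$ is needed.
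\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary}

The chiral data of a finite rigid logarithmic conformal field theory form a \emph{modular category} $\cA$, i.e.\ a finite ribbon category with non-degenerate braiding that need not be semisimple. Lyubashenko's construction \cite{lyu} turns the category $\bar\cA\boxtimes\cA\simeq Z(\cA)$ of left and right movers into a modular functor $\FAA$. To obtain a full theory, one has to select a vector in the space of conformal blocks of each surface, in a way that is invariant under mapping classes and compatible with sewing. Such a selection is a \emph{consistent system of correlators} \cite{fs17}.

For semisimple $\cA$, Fuchs, Runkel and Schweigert, partly with Fjelstad, built these systems from special symmetric Frobenius algebras in $\cA$ \cite{frs,ffrs}. Woike proved that the same input gives a consistent system of open-closed correlators for every modular category \cite[Theorem~5.5]{woike}.

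Many natural algebras are not of this kind. An example is the algebra over the small quantum group $u_q(\mathfrak{sl}_2)$ whose modules are the representations of the Borel subalgebra. We will see that its center is not the bulk algebra of any theory on oriented surfaces. Nevertheless it defines a conformal field theory, whose world sheets carry a root of the tangent bundle. Fermionic theories, which need superalgebras and spin structures, are also outside the scope of \cite{woike}.

Call an algebra $F$ in $\cA$, or in $\cA\boxtimes\svect$, \emph{exact} if its modules form an exact module category. By \cite{csz} this just means that $F$ is a finite product of simple algebras. The dual $F^\vee$ is then an invertible $F$-bimodule of finite order. Our first result, specialized to modular categories, reads as follows:

\begin{restated}{thm:main}
Let $\cA$ be a modular category. Every exact algebra or superalgebra $F$ in $\cA$ gives rise to a consistent system of open-closed correlators for $\FAA$ on framed surfaces. Every bimodule isomorphism $F\cong (F^\vee)^{\otimes_F r}$ with $r\ge1$ gives such a system on $r$-spin surfaces.
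\end{restated}

The boundary fields are the powers $F_d=(F^\vee)^{\otimes_F d}$. The bulk fields are the ends $B_j=\int_m\underline{\Hom}(m,m\otimes_F F_j)$ over all $F$-modules. Since a $1$-spin structure is an orientation, Woike's theorem is the case in which $r=1$ and $F$ is even and special.

The main step is to find a substitute for specialness. In \cite{woike}, specialness guarantees that an empty hole can be cut into a surface without changing the correlator. For an exact algebra this fails. We show that one can still cut a hole \emph{into a line labeled by a projective object}, provided that a suitable boundary field is inserted on the hole.

\subsection*{Classification}
Say that an open-closed system satisfies (O) if the boundary-to-bulk maps are surjective. This weakens the condition of the same name in \cite[Section~5.6]{woike}. Under (O), the hypotheses of Theorem~\ref{thm:main} are necessary:

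\begin{restated}{thm:openclosed}
The construction is a bijection, on isomorphism classes, from exact algebras to framed open-closed systems satisfying \textup{(O)}. For $r\ge1$ it is a bijection from exact algebras with an isomorphism $F\cong(F^\vee)^{\otimes_F r}$ to $r$-spin open-closed systems satisfying \textup{(O)}.
\end{restated}

This still presupposes an open sector. The harder question is whether a theory given on surfaces without free boundary has any boundary condition at all. Its bulk fields form a graded algebra in the Drinfeld center, and the answer is positive whenever this algebra is simple:

\begin{restated}{thm:closed}
Every framed or $r$-spin system of bulk field correlators with simple bulk algebra is the closed sector of a system from Theorem~\ref{thm:main}. The algebra $F$ is simple and unique up to Morita equivalence.
\end{restated}

For simple bulk algebras, (O) holds automatically (Corollary~\ref{cor:auto}). We do not classify systems that have a non-simple bulk algebra and violate (O).

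\subsection*{Rational versus logarithmic theories}
If $\cA$ is semisimple, the order of $F^\vee$ is at most two, so spin structures suffice (Proposition~\ref{prop:rational}). Without semisimplicity every order occurs (Theorem~\ref{thm:orders}).

\subsection*{Relation to earlier work}
For semisimple $\cA$, correlators on spin surfaces were constructed by Runkel, Szegedy and Watts \cite{rsw} from special Frobenius superalgebras whose Nakayama automorphism is an involution. They also treat line defects, which we do not. That $r$-spin structures correspond to trivializations of the $r$-th power of a Nakayama or Serre automorphism is known from topological field theory \cite{rs,stsz,cs}, and Runkel suggested using string-nets for $r$-spin conformal field theory \cite{runkel}.

For $r=1$ and even $F$, our input amounts to a pivotal module category with a generator, and $B_0$ is the bulk object proposed by Fuchs and Schweigert \cite{fs21}. Hofer and Runkel \cite{hr} set up a three-dimensional approach to oriented logarithmic correlators and carry it out in the Cardy case. The semisimple oriented case of Theorem~\ref{thm:closed} is due to Kong and Runkel \cite{kr}. Its algebraic counterpart beyond semisimplicity is the bijection between Lagrangian algebras and indecomposable exact module categories of Shimizu and Yadav \cite{sy}, which builds on \cite{ou}. We borrow from these two papers the ways in which a module category is recovered from a commutative algebra. However, we cannot assume any Lagrangian property and have to work from the sewing constraints.

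We follow \cite{woike} in building the open sector first. We do so in the string-net model of \cite{mswy}, as was done in the rational case in \cite{fsy} and asked for in \cite[Remark~5.8]{woike}.

\part{The construction and classification of $r$-spin correlators}

The braiding plays no role in this part, and $\cA$ may be any pivotal finite tensor category.

\section{Preliminaries}

\subsection{Conventions}\label{sec:conv}
We fix an algebraically closed field $k$ and an integer $r\ge0$, and we put $\ZZ_r=\ZZ/r\ZZ$. The value $r=0$ is the framed case. Let $\cV$ be $\vect$ or, if $\operatorname{char}k\neq2$, the category $\svect$ of finite-dimensional super vector spaces. We set
\[\hA=\cA\boxtimes\cV,\qquad \hZ=Z(\cA)\boxtimes\cV ,\]
and write $I$ for the unit. Categories, functors and coends are enriched in $\cV$. Thus $\Hom$ contains odd morphisms as well, while subobjects, structure maps and isomorphisms are understood to be even. Formulas with elements abbreviate composites in $\cV$, so Koszul signs are implied. We write $\Pi$ for the parity shift and $\Cl$ for the Clifford algebra on one odd generator.

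For $X\in\hA$ and $P\in\Proj\cA$ put $X\st P=\Hom(I,P\otimes X)$. Since projective objects are dense and closed under duals, $X\mapsto X\st-$ is an equivalence from $\hA$ to the linear functors $\Proj\cA\to\cV$. Likewise, morphisms $Y\otimes X\to Z$ correspond to natural maps $X\st P\otimes Y\st Q\to Z\st{P\otimes Q}$.

\subsection{Exact algebras and the Nakayama functor}\label{sec:nak}
Let $\cM$ be the category of finite-dimensional right modules over an algebra $\Lambda$ in $\cV$. Its \emph{Nakayama functor} $\nu=-\otimes_\Lambda\Lambda^*$ comes with even functionals $t_p:\Hom(p,\nu p)\to k$ for projective $p$. The pairing $(g,f)\mapsto t_p(gf)$ between $\Hom(n,\nu p)$ and $\Hom(p,n)$ is perfect for all $n$, and
\begin{equation}\label{eq:serre}
t_p(gf)=t_q(\nu(f)g)\qquad\text{for } f:p\to q,\quad g:q\to\nu p,\quad p,q\text{ projective}.
\end{equation}
These properties determine the right exact functor $\nu$ together with $t$.

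Now let $\cM=\hA_F$ be the category of right modules over an algebra $F$ in $\hA$. The pivotal structure makes $\nu$ a module functor. The isomorphisms $\nu(X\otimes p)\cong X\otimes\nu p$ are the ones for which $t_{X\otimes p}=t_p\circ\ptr_X$, with $\ptr_X$ the left partial trace \cite{fss,shsh}. If $\cA$ is modular, a modified trace identifies $\Hom_F(P\otimes F,n)^*$ with $\Hom(n,P)=\Hom_F(n,P\otimes F^\vee)$, so that $\nu\cong-\otimes_FF^\vee$.

The algebra $F$ is \emph{exact} if $P\otimes m$ is projective for all $P\in\Proj\cA$ and $m\in\cM$ \cite{eo}. An algebra in a finite tensor category is exact if and only if it is a finite product of simple algebras \cite[Theorem~7.1]{csz}. In that case projective and injective modules coincide, so $\nu$ is an equivalence, and the $F$-bimodules form a finite multitensor category \cite[Section~3]{eo}. Such a category has finitely many invertible objects up to isomorphism. Hence \emph{$\nu$ has finite order as a module functor}.

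\begin{definition}
An \emph{$r$-spin algebra} $(F,\tau)$ is an exact algebra $F$ in $\hA$ with an isomorphism $\tau:\id\to\nu^r$ of module functors. For $r=0$ we require $\tau=\id$.
\end{definition}

\subsection{Projective functors and the Higman map}
Let $\cM$ again be the category of modules over an arbitrary algebra $\Lambda$ in $\cV$. Its right exact endofunctors are the $\Lambda$-bimodules. The \emph{projective} ones are the summands of finite sums of functors $a\otimes\Hom(b,-)$ with $a,b\in\cM$ projective.

\begin{lemma}\label{lem:proj}
An exact functor $G:\cM\to\cM$ with projective values is projective.
\end{lemma}
\begin{proof}
Write $G=-\otimes_\Lambda K$. As $K$ is flat as a left module,
\begin{equation}\label{eq:ext}
\Ext^i_{\Lambda\text{-}\Lambda}\big(K,\Hom_k(m,m')\big)\cong\Ext^i_\Lambda(Gm,m') .
\end{equation}
For simple $m,m'$, the bimodule $\Hom_k(m,m')$ is a sum of copies of one simple bimodule and its parity shift, and every simple bimodule occurs in this way. Now take $i=1$.
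\end{proof}

For a right exact functor $G$, consider the following version of Higman's map \cite{higman}:
\[
h_G:\int^{p\in\Proj\cM}\Hom(p,Gp)\longrightarrow\Nat(\id,G\nu),\qquad h_G(f)_q=\sum_iG(e_i)\,f\,e^i .
\]
Here $q$ is projective, and $e^i\in\Hom(q,p)$ and $e_i\in\Hom(p,\nu q)$ are dual bases.

\begin{lemma}\label{lem:higman}
If $G$ is projective, then $h_G$ is an isomorphism.
\end{lemma}
\begin{proof}
The map is natural in $G$, so we may assume $G=a\otimes\Hom(b,-)$. By the Yoneda lemma the source is $\Hom(b,a)$, with $g$ represented by $g\otimes\id_b$. Moreover $\Hom(q,G\nu q)=\Hom_k(\Hom(q,b),\Hom(q,a))$, so the target is $\Hom(b,a)$ as well. The image $\sum_ige^i\otimes e_i$ of $g$ is postcomposition with $g$. Hence $h_G$ is the identity.
\end{proof}

\subsection{Graded Calabi-Yau algebras}\label{sec:cy}
A $\ZZ_r$-graded algebra $F_\bullet=(F_d)$ in $\hA$ defines a graded category $\cK$ with the objects of $\cA$ and
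\[\cK^d(X,Y)=\Hom(X,Y\otimes F_d).\]
Composition uses the product of $F_\bullet$. The morphisms of $\cA$ give morphisms of degree zero, and $\cA$ acts on $\cK$ from the left. We call $F_\bullet$ \emph{strongly graded} if $F_{-d}F_d=F_0$ for all $d$. Then the $F_d$ are invertible $F_0$-bimodules and $F_a\otimes_{F_0}F_b\cong F_{a+b}$.

\begin{definition}
A \emph{graded Calabi-Yau algebra} is a $\ZZ_r$-graded algebra with even functionals $t_P:\cK^1(P,P)\to k$ such that, for all $P,Q\in\Proj\cA$ and $X\in\cA$,
\begin{enumerate}[label=(T\arabic*),itemsep=1pt,topsep=3pt]
\item $t_P(gf)=t_Q(fg)$ for $f\in\cK^d(P,Q)$ and $g\in\cK^{1-d}(Q,P)$,
\item $t_{X\otimes P}=t_P\circ\ptr_X$,
\item $(g,f)\mapsto t_P(gf)$ is a perfect pairing between $\cK^{1-d}(X,P)$ and $\cK^d(P,X)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cy}
Up to isomorphism, $r$-spin algebras correspond bijectively to strongly graded Calabi-Yau algebras for which $F_0$ is exact. Under this correspondence, $F_0=F$ and $\nu^d=-\otimes_FF_d$.
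\end{lemma}
\begin{proof}
Let $F$ be exact and write $\nu=-\otimes_FF_1$. The powers $F_d$, $d\in\ZZ$, of the invertible bimodule $F_1$ form a strongly graded algebra. We have $\cK^d(X,Y)=\Hom_F(X\otimes F,\nu^d(Y\otimes F))$, and the traces of Section~\ref{sec:nak} satisfy (T2) and (T3). Taking $g=\id_{\nu p}$ in \eqref{eq:serre} gives $t_{\nu p}(\nu f)=t_p(f)$. For $f:p\to\nu^dq$ and $g:q\to\nu^{1-d}p$ we obtain
\[t_p\big(\nu^d(g)f\big)=t_{\nu^dq}\big(\nu(f)\nu^d(g)\big)=t_q\big(\nu^{1-d}(f)g\big),\]
which is (T1).

For $r\ge1$, the isomorphism $\tau$ is an even invertible element $w:I\to F_r$ that commutes with $F_0$. Conjugation by $w$ is the identity on $\cK^0$ and preserves $t$ by (T1). By (T3) it is the identity on $F_1$, so $w$ is central. Identifying $F_d$ with $F_{d+r}$ through $w$ gives a $\ZZ_r$-graded Calabi-Yau algebra.

Conversely, (T1)--(T3) say that the module functor $-\otimes_{F_0}F_1$ with the traces $t$ is the Nakayama functor. In the strongly graded case the product $F_1^{\otimes_{F_0}r}\to F_0$ is invertible and defines $\tau^{-1}$. The two constructions are inverse to each other.
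\end{proof}

\section{A description of $r$-spin correlators via string-nets}

\subsection{Surfaces with $r$-spin structure}
Surfaces are compact and oriented. Their boundary consists of parametrized \emph{gluing circles}, parametrized \emph{gluing intervals} with corners at their ends, and \emph{free boundary}. An \emph{$r$-spin structure} on $\Sigma$ is a principal $\ZZ_r$-bundle over the circle bundle of tangent directions of $\Sigma$, with holonomy $1$ around the fibers. A point above a direction is a \emph{lift} of that direction. We include in the structure
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item a continuous lift of the positive tangent direction along the free boundary,
\item for each gluing circle, a lift of the positive tangent direction at its base point, the \emph{base lift}.
\end{itemize}
For $r=0,1,2$ these are framed, oriented and spin surfaces.

The \emph{winding number} of an immersed closed curve is the holonomy along its tangent directions. The \emph{degree} of a gluing circle is its winding number. To define the degree of a gluing interval, transport the lift on the preceding free boundary along the interval, rounding the corners, and subtract the lift on the following free boundary. The degrees on a connected surface add up to its Euler characteristic in $\ZZ_r$. On a disk with gluing intervals, the degrees determine the structure up to isomorphism. On a sphere with gluing circles, they determine it up to isomorphism and changes of the base lifts.

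Cutting along an arc with ends on the free boundary produces two intervals of degrees $d$ and $1-d$, since the four new corners add up to a full turn. Conversely, two such intervals can be sewn by matching the lifts. An ordered pair of circles of degrees $d$ and $-d$ is sewn by matching the second base lift with the first one turned by $+\pi$.

\subsection{String-nets and conformal blocks}\label{sec:sn}
A \emph{string-net} on $\Sigma$ is an embedded graph whose edges are labeled by projective objects of $\cA$ and whose vertices are labeled by morphisms. Its legs end on the gluing boundary, away from the base points. It has to meet every component of $\Sigma$ and every gluing circle or interval. We fuse parallel legs by the tensor product, so that each gluing circle or interval has one label $P_i$. The space $\sn(\Sigma;P_1,\dots,P_n)$ is spanned by the string-nets, modulo isotopy and the relations of the graphical calculus in disks whose boundary meets the graph \cite{mswy,cgp}. Whenever we cut along a curve, we first drag an edge across it if necessary.

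We use the following results of \cite{mswy}.
\begin{pnum}
\item For a disk with $n\ge1$ gluing intervals, $\sn=\cA(P_1\otimes\dots\otimes P_n,I)$. Sewing two intervals amounts to taking a coend over $\Proj\cA$ (\emph{excision}).
\item An action of the string-nets on the cylinder on the spaces $X\st P$ is the same as a half braiding on $X$.
\item After finite cocompletion, string-nets form an open-closed modular functor whose closed part is the Lyubashenko modular functor of $Z(\cA)$. In particular, pairs of pants, half twists and Dehn twists give the tensor product, braiding and twist of $Z(\cA)$.
\end{pnum}
For modular $\cA$, this is the open-closed extension of $\FAA$ used in \cite{woike}, whose spaces of conformal blocks are dual to the cocompleted string-net spaces. Explicitly, a \emph{conformal block} with inputs $X_1,\dots,X_n$, i.e.\ with labels $X_1^\vee,\dots,X_n^\vee$, is a family of functionals on
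\[\sn(\Sigma;P_1,\dots,P_n)\otimes X_1\st{P_1}\otimes\dots\otimes X_n\st{P_n}\]
for which a string-net in a collar may be moved into the factor $X_i\st{P_i}$. Conformal blocks do not depend on the $r$-spin structure, but correlators will.

\subsection{Consistent systems of correlators}\label{sec:systems}
Given objects $F_d,B_d\in\hA$ for $d\in\ZZ_r$, a \emph{state} on an interval of degree $d$ with label $P$ is an element of $F_d\st P$. A state on a circle of degree $d$ is an element of $B_{d+1}\st P$. The shift will make $B_\bullet$ a graded algebra.

\begin{definition}\label{def:system}
A \emph{consistent system of open-closed $r$-spin correlators} consists of objects $F_d,B_d$ and, for each $r$-spin surface $\Sigma$ and $\Gamma\in\sn(\Sigma;P_1,\dots,P_n)$, an even functional $\xi_\Sigma(\Gamma;-)$ on the tensor product of the spaces of states. It is linear in $\Gamma$, a morphism at the end of a leg may be moved into the state, and the following conditions hold.
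\begin{enumerate}[label=(C\arabic*),itemsep=1pt,topsep=3pt]
\item $\xi$ is invariant under isomorphisms of $r$-spin surfaces and multiplicative under disjoint union.
\item There are even elements $c$ in $F_d\st P\otimes F_{1-d}\st{P^\vee}$ and in $B_{d+1}\st P\otimes B_{1-d}\st{P^\vee}$ such that sewing two intervals or circles with labels $P,P^\vee$ has the same effect on $\xi$ as inserting $c$.
\item No non-zero state is \emph{null}, i.e.\ annihilated by all correlators.
\end{enumerate}
An \emph{open system} is defined in the same way on surfaces without gluing circles and closed components. A \emph{closed system}, or system of bulk field correlators, is defined on surfaces without free boundary.
\end{definition}

Cutting off a collar shows that a state $x$ has the same correlators as the contraction of $x\otimes c$ with the two-point correlator of the collar. Therefore (C3) says that the two-point correlators are perfect pairings, with $c$ as their inverse. We can thus treat any gluing circle or interval as an \emph{output}, and sewing becomes composition.

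In particular, string-nets on the cylinder with the product structure act on $B_j\st-$. This makes $B_j$ an object of $\hZ$ and $\xi_\Sigma$ a conformal block, invariant under the mapping classes that preserve the $r$-spin structure. For $r=1$ and $\cV=\vect$ we recover the notion used in \cite{fs17,woike}, with (C3) as the non-degeneracy or unitality condition. The cylinder with one base lift shifted by $1$ defines an automorphism $N$ of $B_j$ in $\hZ$.

\section{The open sector}

The next statement is a graded version of \cite[Theorem~8.3]{microcosm}. Its proof is the usual ribbon graph argument, see \cite{costello}.

\begin{proposition}\label{prop:open}
Up to isomorphism, open systems correspond bijectively to graded Calabi-Yau algebras.
\end{proposition}
\begin{proof}
Let $F_\bullet$ be a graded Calabi-Yau algebra, so that $F_d\st P=\cK^d(I,P)$. For $x\in\cK(I,P)$ and $y\in\cK(I,Q)$ put $x*y=(P\otimes y)x\in\cK(I,P\otimes Q)$. This product is associative. On a disk with $n\ge1$ intervals and string-net $\varphi:P=P_1\otimes\dots\otimes P_n\to I$, we set
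\begin{equation}\label{eq:disk}
\xi(\varphi;x_1,\dots,x_n)=t_P\big((x_1*\dots*x_n)\varphi\big).
\end{equation}
This makes sense because the degrees add up to $1$.

It suffices to check cyclic invariance for $n=2$. If $\varphi':Q\otimes P\to I$ is the rotation of $\varphi:P\otimes Q\to I$, then $\ptr_P(x\varphi)=\varphi'(Q\otimes x)$. So (T2) and (T1) give
\[t_{P\otimes Q}\big((P\otimes y)x\varphi\big)=t_Q\big(y\,\varphi'(Q\otimes x)\big)=t_{Q\otimes P}\big((Q\otimes x)y\,\varphi'\big).\]
By the middle expression and (T3), the pairing $(x,y)=\xi(\ev;x,y)$ is perfect. Let $c=\sum_ie^i\otimes e_i$ be its inverse, which is dinatural in the label.

Formula \eqref{eq:disk} is compatible with cutting the disk along an arc. Indeed, let the two halves carry $\varphi_1:P\otimes R\to I$ and $\varphi_2:R^\vee\otimes Q\to I$, and let $x,y$ be the products of their states, an empty product being the unit. Let $x'\in\cK(I,R^\vee)$ and $y'\in\cK(I,R)$ be the images of $x,y$ under the mates of $\varphi_1,\varphi_2$. By (T1) the halves evaluate to $(x',e^i)$ and $(e_i,y')$, and the whole disk evaluates to $(x',y')=\sum_i(x',e^i)(e_i,y')$.

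Cut a general surface along disjoint arcs into disks with at least one interval each. The $r$-spin structure assigns degrees $d$ and $1-d$ to the two sides of each arc. Insert the corresponding $c$ and apply \eqref{eq:disk}. By excision this is a well-defined functional on the string-net space. Any two such arc systems are related by isotopies and by insertions and deletions of arcs \cite{hatcher,costello}. Hence the functional does not depend on the arcs, and (C1)--(C3) follow.

Conversely, in an open system the disks with one output and with two or no inputs define a product $*$ and a unit. By (C2) they make $F_\bullet$ a graded algebra. For $f\in\cK^1(P,P)=F_1\st{P^\vee\otimes P}$, let $t_P(f)=\xi(\ev;f)$ be the correlator of the disk with one interval. Then (T2) holds by naturality in the label. Moreover $t_P(gf)$ is the two-point correlator of $f$ and $g$, so (T1) follows from (C1) and (T3) from (C3). Finally, (C2) forces \eqref{eq:disk} and the formula for general surfaces.
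\end{proof}

\section{The correlator construction}

\subsection{Holes}
Fix an open system with algebra $F_\bullet$. A \emph{hole} of degree $d$ with label $X\in\Proj\cA$ is an $r$-spin annulus with a string-net, of the following form. Its outer boundary can be sewn to a circle of degree $d$ with label $X$. Its inner boundary consists of free arcs and at least one gluing interval, and all these intervals carry states. Sewing holes into all gluing circles turns a surface without closed components into an open one.

For $R\in\Proj\cA$ and $f\in\cK^d(R,X\otimes R)=F_d\st{R^\vee\otimes X\otimes R}$, the \emph{standard hole} $[R,f]$ has a single interval, with state $f$. From there an $X$-line runs to the outer circle and an $R$-line runs along the free arc. The lift on the free arc is obtained from the base lift of the circle to be filled, by transport along a radial arc that crosses only the $R$-line.

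Up to a shift of the base lift, every hole has the same correlators as a standard one. To see this, multiply the states so that one interval remains, and let $R$ be the product of the lines crossing a radial arc. The rest of the string-net lies in a disk and can be moved into the state.

Consider also the annulus whose inner boundary is a circle of degree $d$ with label $X$, and whose outer boundary consists of a free arc and an output interval. Let the $X$-line run to this interval, and let a line labeled $S\in\Proj\cA$ run along the free arc. The $r$-spin structures on this annulus differ by shifts of the base lift, and we index them by $a\in\ZZ_r$. Sewing in a hole $y$ gives the output
\[\iota^a_S(y)\in F_{d+1}\st{S^\vee\otimes X\otimes S}=\cK^{d+1}(S,X\otimes S).\]

\begin{lemma}\label{lem:holes}
With a suitable origin for the index $a$, the following hold.
\begin{pnum}
\item $\iota^a_S[R,f]=\sum_i(X\otimes e_i)\,f\,e^i$, with dual bases $e^i\in\cK^a(S,R)$ and $e_i\in\cK^{1-a}(R,S)$.
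\item $(X\otimes u)\,\iota^a_S(y)=\iota^{a-b}_{S'}(y)\,u$ for every hole $y$ and $u\in\cK^b(S,S')$.
\item Suppose that $y$ is sewn into a component that has further free boundary. Then the correlator is $\lambda(\iota_S^a(y))$, where $a$, $S$ and the functional $\lambda$ do not depend on $y$. If $d=-1$ and a disk with string-net $\varphi:I\to X$ is sewn in instead, the correlator is $\lambda(\varphi\otimes\id_S)$.
\end{pnum}
\end{lemma}
\begin{proof}
(i) Cut along the radial arc that joins the two free arcs and crosses the lines $R$ and $S$. Its sides have degrees $a$ and $1-a$, which fixes the indexing. Now apply \eqref{eq:disk}.

(ii) By (T1), $\sum_ie^i\otimes ue_i=\sum_ie'^iu\otimes e'_i$, where the primed bases belong to $S'$ and $a-b$. This proves the claim for standard holes, and shifting the base lift only shifts $a$.

(iii) Join the base point to the further free boundary by a path, and let $S$ be the product of the lines crossing it. A thin neighborhood of the hole and the path is the annulus defining $\iota_S^a(y)$, for some $a$. It is cut off by a single arc, and $\lambda$ is the correlator of the rest. If the circle is filled with the disk, this neighborhood becomes a disk with output $\varphi\otimes\id_S$.
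\end{proof}

\subsection{Invisible holes}
From now on let $F_\bullet$ come from an $r$-spin algebra $(F,\tau)$.

\begin{lemma}\label{lem:invisible}
For every linear combination $y$ of holes, $\iota^0(y)$ is a natural transformation $\id\to X\otimes\nu^{d+1}$, and it determines all $\iota^a(y)$. The assignment $f\mapsto\iota^0[R,f]$ is an isomorphism
\begin{equation}\label{eq:coend}
\int^{p\in\Proj\cM}\Hom(p,X\otimes\nu^dp)\ \cong\ \Nat(\id,X\otimes\nu^{d+1}).
\end{equation}
For every $\varphi:I\to X$, there is a standard hole $\omega_\varphi$ of degree $-1$ with $\iota^a_S(\omega_\varphi)=\varphi\otimes\id_S$ for all $a$ and $S$.
\end{lemma}
\begin{proof}
Every projective module is a summand of a sum of modules $S\otimes F$ with $S\in\Proj\cA$ and their parity shifts. So natural transformations and coends can be computed on these modules. Lemma~\ref{lem:holes}(ii) with $b=0$ is then naturality. As $F_\bullet$ is strongly graded, $\id_{S'}$ is a sum of composites $uv$ with $u$ of any prescribed degree $b$. Hence the same formula expresses $\iota^{-b}(y)$ through $\iota^0(y)$.

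The functor $G=X\otimes\nu^d$ is exact, and it has projective values because $F$ is exact. By Lemma~\ref{lem:holes}(i), the map \eqref{eq:coend} is $h_G$. It is invertible by Lemmas~\ref{lem:proj} and~\ref{lem:higman}.

Choose $\omega_\varphi$ with $\iota^0(\omega_\varphi)=\varphi\otimes\id$. The family that equals $\varphi\otimes\id$ for all $a$ satisfies the relation in Lemma~\ref{lem:holes}(ii). It therefore agrees with $\iota^a(\omega_\varphi)$ for all $a$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $\cA$ be a pivotal finite tensor category and $r\ge0$. Every $r$-spin algebra $(F,\tau)$ in $\hA$ gives rise to a consistent system of open-closed $r$-spin correlators with
\[F_d=\nu^d(F),\qquad B_j=\int_{m\in\cM}\underline{\Hom}(m,\nu^jm).\]
In this system, every state on a circle is the output of a standard hole.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:cy} and Proposition~\ref{prop:open} provide the open system. It defines correlators for all surfaces without closed components whose gluing circles have been filled with holes.

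\emph{Puncturing.} A small disk around a point on an edge contains a coevaluation $\varphi$. Remove this disk, choose any base lift, and sew in $\omega_\varphi$. We call this \emph{puncturing}. By Lemma~\ref{lem:holes}(iii) and Lemma~\ref{lem:invisible}, puncturing a component with free boundary does not change the correlator.

\emph{Closed components.} We evaluate a closed component by puncturing it once. Two choices of a puncture can be made disjoint, and then both give the value of the twice punctured surface. So the result is independent of all choices. A local relation takes place in a disk whose boundary meets the graph, and we may puncture outside that disk. Hence the correlator is defined on the string-net space, and (C1) holds.

\emph{States.} We define the states on a circle of degree $d$ with label $X$ as the linear combinations of holes modulo the null ones. Then (C3) holds. If $y$ is null, then $\iota^0(y)=0$. Conversely, suppose $\iota^0(y)=0$. Then all $\iota^a(y)$ vanish. Since puncturing always provides further free boundary, $y$ is null by Lemma~\ref{lem:holes}(iii). By \eqref{eq:coend}, every state is represented by a standard hole, and $\iota^0$ identifies the space of states with
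\[\Nat(\id,X\otimes\nu^{d+1})=\int_m\Hom\big(I,X\otimes\underline{\Hom}(m,\nu^{d+1}m)\big)=B_{d+1}\st X .\]

\emph{Sewing.} For intervals, (C2) is inherited from the open system. Sewing two circles of degrees $d,-d$ with labels $P,P^\vee$ amounts to joining them by a cylinder $C$ with one straight $P$-line. This cylinder depends only on $d$ and $P$. Puncture its $P$-line, which leaves the correlator unchanged, also if the component is closed. Then cut along an arc that starts on the free boundary of the puncture, runs once around $C$ and returns to that free boundary. This splits $C$ into two annuli, and after inserting the open copairing along the arc both are holes. We have thus replaced $C$ by a finite sum of pairs of holes that depends only on $d$ and $P$. This sum is the required element $c$.
\end{proof}

\subsection{The classification of open-closed correlators}
In any open-closed system, a hole has an output state on its outer circle. Consider the condition
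\begin{enumerate}[topsep=3pt]
\item[(O)] every state on a circle is the output of a standard hole.
\end{enumerate}
With $L$ the left adjoint to the forgetful functor $\hZ\to\hA$, it says that the boundary-to-bulk maps $LF_d\to B_{d+1}$ are epimorphisms.

\begin{theorem}\label{thm:openclosed}
The construction of Theorem~\ref{thm:main} is a bijection from isomorphism classes of $r$-spin algebras to isomorphism classes of consistent systems of open-closed $r$-spin correlators that satisfy \textup{(O)}.
\end{theorem}
\begin{proof}
The pair $(F,\tau)$ can be read off from the open sector, so the map is injective.

Take a system satisfying (O), and let $F_\bullet$ be the graded Calabi-Yau algebra of its open sector. The output of a disk with string-net $\varphi:I\to X$ is the output of some standard hole $[R,f]$. By (C2),
\begin{equation}\label{eq:forced}
\iota^a_S[R,f]=\varphi\otimes\id_S\qquad\text{for all }a\text{ and }S.
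\end{equation}
Let $\varphi:I\to P^\vee\otimes P$ be the coevaluation of a projective object $P\neq0$. Passing to mates in Lemma~\ref{lem:holes}(i), we find $f'\in\cK^{-1}(P\otimes R,P\otimes R)$ such that, for all $a$ and $S$,
\[\id_{P\otimes S}=\sum_i(P\otimes e_i)\,f'\,(P\otimes e^i),\qquad e^i\in\cK^a(S,R),\quad e_i\in\cK^{1-a}(R,S).\]
So the unit of $F_0$, tensored with $P\otimes S$, factors through $P\otimes S\otimes F_{-a}F_a$. Tensoring with a non-zero object is exact and faithful. Hence $F_\bullet$ is strongly graded.

For $a=1$, the formula exhibits $P\otimes-$ as a retract of $(P\otimes R\otimes F_0)\otimes\Hom_{F_0}(R\otimes F_0,-)$, naturally on the modules $S\otimes F_0$. Both functors are right exact, so the retraction extends to all modules. Hence $P\otimes m$ is always projective, i.e.\ $F_0$ is exact. By Lemma~\ref{lem:cy}, $F_\bullet$ comes from an $r$-spin algebra.

By (C2), correlators with holes inserted are computed in the open sector if there is no closed component. By \eqref{eq:forced}, closed components are evaluated by puncturing. So all correlators agree with those of Theorem~\ref{thm:main}. By (O) and (C3), the states on circles are the combinations of holes modulo null ones, so they agree as well.
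\end{proof}

Reduction modulo $r$ turns framings into $r$-spin structures, so every $r$-spin system has an underlying framed system. By Theorem~\ref{thm:openclosed}, the framed system of $F$ underlies an $r$-spin system if and only if the order of $\nu$ divides $r$.

\section{The classification of bulk field correlators}

\subsection{The bulk algebra}\label{sec:bulk}
Fix a closed system. A \emph{planar picture} is a disk in the plane with round disks removed, carrying the following $r$-spin structure. Start with the constant framing. From each inner circle draw a \emph{cut} to the right, up to the outer boundary, and reglue the bundle along the cut so that the circle acquires degree $j-1$. We call $j$ the \emph{type} of the circle; a circle of type $0$ needs no cut. All base points lie on the right, just below the cuts. The inner base lifts are a fixed constant lift, and the outer one is chosen so that planar pictures can be nested.

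A picture with inner circles of types $j_1,\dots,j_n$ takes states in $B_{j_1},\dots,B_{j_n}$ and has its output in $B_{j_1+\dots+j_n}$. Two circles, one above the other, define an associative product, and the disk defines a unit. This is the \emph{bulk algebra} $B_\bullet$, a graded algebra in $\hZ$ by Section~\ref{sec:sn}(iii). The correlator of the disk with input $B_2$ is the \emph{counit} $\varepsilon$. We record four properties.

\begin{enumerate}[label=(B\arabic*),itemsep=2pt,topsep=3pt]
\item The product $B_j\otimes B_0\to B_j$ is the product $B_0\otimes B_j\to B_j$ composed with a braiding. Indeed, a circle of type $0$ can be translated around any other circle on the side without the cut. In particular, $B_0$ is commutative.
\item $N$ is an algebra automorphism and preserves $\varepsilon$, because shifting all lifts gives an isomorphic structure. On $B_0$ it is the twist of $\hZ$ or its inverse, because a Dehn twist along a circle of degree $-1$ shifts the base lift by $\pm1$.
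\item The two-point correlator identifies the conformal blocks on the disk with input $B_j$ with $\Hom_{\hZ}(I,B_{2-j})$, and $\varepsilon$ with the unit. The triple $(B_\bullet,N,\varepsilon)$ determines the system. Indeed, every surface is sewn from spheres with at most three boundary circles, whose correlators are $\varepsilon$ applied to a product, up to powers of $N$.
\item The perfect pairing $\beta$ on $B_1$ given by the product and $\varepsilon$ satisfies $\beta(x,y)=\beta(y,N^sx)$, with an odd integer $s$ that does not depend on the system. Indeed, $\beta$ is the correlator of a framed cylinder of degree $0$. Its two base directions are opposite, so the base lifts differ by $h\in\frac12+\ZZ$ turns. Exchanging the ends replaces $h$ by $-h$, and $s=\pm2h$.
\end{enumerate}

Let $\cE$ be the graded category that Section~\ref{sec:cy} attaches to $B_\bullet$, restricted to projective objects. We draw $u\in\cE^j(X,Y)=B_j\st{X^\vee\otimes Y}$ as a \emph{coupon}: an inner circle of type $j$ with $X$ entering from below and $Y$ leaving at the top. Composition is stacking. Adding a line on the left is the action of $\cA$, and adding a line on the right is given by the half braiding. Thus $\cE^0$ consists of the free modules $X\otimes B_0$, $X\in\Proj\cA$, in the monoidal category
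\[\cB=\big(\hA_{B_0},\otimes_{B_0}\big).\]

\begin{definition}
The bulk algebra is \emph{simple} if it is non-zero and has no graded left ideals in $\hZ$ other than $0$ and itself.
\end{definition}

In this case $B_0$ is a simple commutative algebra in $\hZ$. So $\Hom_{\hZ}(I,B_0)$ is a commutative division algebra in $\cV$, and hence equals $k$. If $B_j\ne0$, then $B_{-j}B_j=B_0=B_jB_{-j}$. Thus $B_j$ is an invertible bimodule, and in particular a simple left $B_0$-module with endomorphism algebra $k$. For $r=1,2$ the bulk algebra is simple as soon as $B_0$ is, because by (C3) every non-zero left ideal meets $B_2=B_0$.

\subsection{The bulk algebra of a simple algebra}
Suppose that the closed system is part of an open-closed one. Make the right edge of a planar picture free, with the constant lift below all cuts, and draw an $S$-line along it. Let the rest of the outer boundary be an output interval. This defines maps $\iota_S:\cE^j(X,Y)\to\cK^j(X\otimes S,Y\otimes S)$, which are mates of $\iota^0_S$ up to a power of $N$. They satisfy
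\begin{equation}\label{eq:iota}
\iota_S(Z\otimes u)=Z\otimes\iota_S(u),\qquad\iota_S(u\otimes Z)=\iota_{Z\otimes S}(u),\qquad\iota_S(vu)=\iota_S(N^{\pm j}v)\,\iota_S(u)
\end{equation}
for $u$ of type $j$. In the first two equations both sides are the same picture. For the third, enclose each coupon by an arc ending on the free edge and apply \eqref{eq:disk} to the remaining disk. Above the cut of $u$, the lift on the free edge differs from the constant one by $\pm j$.

\begin{proposition}\label{prop:simple}
Let $(F,\tau)$ be an $r$-spin algebra with $F$ simple. Its system has the following properties.
\begin{pnum}
\item $\iota$ identifies $\cE^j(X,Y)$ with $\Nat(X\otimes-,Y\otimes\nu^j)$, and $\Hom_{\hZ}(I,B_j)$ with the space of morphisms $\id\to\nu^j$ of module functors.
\item $\iota$ extends to a monoidal equivalence from $\cB$ to the right exact endofunctors of $\cM$.
\item The bulk algebra is simple, and all $B_j$ are non-zero.
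\end{pnum}
\end{proposition}
\begin{proof}
(i) The first claim is contained in the proof of Theorem~\ref{thm:main}, and it gives $\Hom_{\hA}(I,B_j)=\Nat(\id,\nu^j)$. A morphism $I\to B_j$ lies in $\hZ$ if and only if adding a line on its left and on its right have the same effect. By \eqref{eq:iota} this is the condition for a morphism of module functors.

(ii) The functors $Y\otimes-$ with $Y\in\Proj\cA$ are projective by Lemma~\ref{lem:proj}. As $\cM$ is an indecomposable exact module category, for all simple $m,m'$ there is $Y$ with $\Hom(Y\otimes m,m')\neq0$ \cite[Section~3]{eo}. By \eqref{eq:ext} with $i=0$, these functors and their parity shifts generate the category of right exact endofunctors. So by (i) and \eqref{eq:iota}, $\iota$ is a monoidal equivalence between subcategories of projective generators. It extends by right exactness.

(iii) The projective functor $P\otimes\nu^{-j}$ is a retract of a sum of these generators. After applying $\nu^j$ and \eqref{eq:iota}, this says $\id_P\in\cE^{-j}\circ\cE^j$. Hence $B_{-j}B_j=B_0$ for all $j$, and it remains to show that $B_0$ is simple.

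Let $J\ne0$ be an ideal of $B_0$ in $\hZ$. The spaces $\mathcal J(X,Y)=\Hom(X,Y\otimes J)$ form an ideal of $\cE^0$ that is stable under adding lines on both sides. For $n\in\cM$, let $K(n)\subset n$ be the sum of the images of the transformations $X\otimes n\to n$ given by morphisms $X\to J$. Bending the $Y$-line to the right or to the left, we see that $K(Y\otimes n)$ and $Y\otimes K(n)$ both equal the sum of the images of the transformations in $\mathcal J(-,Y)$.

Hence $K(F)$ is a non-zero two-sided ideal of $F$, so $K(F)=F$ and $K=\id$. For $P\in\Proj\cA$, finitely many transformations in $\mathcal J(-,P)$ therefore form an epimorphism onto $P\otimes-$. It splits by projectivity. Thus $\id_P\in\mathcal J(P,P)$ and $J=B_0$.
\end{proof}

\subsection{Lassos and the one-holed torus}
We return to an arbitrary closed system. For $z\in\cE^0(Q\otimes P,Y\otimes Q)$, the left picture in Figure~\ref{fig} defines the \emph{lasso}
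\[\ell_z:B_1\st P\longrightarrow B_1\st Y .\]
Its $Q$-loop has winding number $0$, this being the degree of a circle of type $1$. So a coupon of type $0$ that slides once along the loop returns with its original lift. Hence $\ell_z$ depends only on the class of $z$ in
\begin{equation}\label{eq:tube}
\int^{Q\in\cE^0}\cE^0(Q\otimes P,Y\otimes Q).
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,every node/.style={font=\small}]
\draw (0.5,0.25)--(0.5,1); \node at (0.72,0.62){$P$};
\draw (-0.5,1.5)--(-0.5,2.8); \node at (-0.72,2.5){$Y$};
\draw[rounded corners=9pt] (0.5,1.5)--(0.5,2.1)--(1.6,2.1)--(1.6,-0.8)--(-0.5,-0.8)--(-0.5,1);
\node at (1.85,1.2){$Q$};
\draw[dashed] (0.75,0)--(2.6,0);
\draw[fill=white] (0.5,0) circle (0.25);
\draw[fill=white] (-0.8,1) rectangle (0.8,1.5); \node at (0,1.25){$z$};
\begin{scope}[xshift=6.5cm]
\draw (-0.5,-0.9)--(-0.5,3.4); \draw (0.5,-0.9)--(0.5,3.4);
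\draw[dashed] (0.8,2.5)--(2.2,2.5);
\draw[fill=white] (-0.8,-0.25) rectangle (-0.2,0.25); \node at (-0.5,0){$e^i$};
\draw[fill=white] (-0.8,1) rectangle (0.8,1.5); \node at (0,1.25){$z$};
\draw[fill=white] (0.2,2.25) rectangle (0.8,2.75); \node at (0.5,2.5){$e_i$};
\node at (-0.72,-0.65){$S$}; \node at (-0.72,0.62){$Q$}; \node at (-0.72,3.15){$Y$};
\node at (0.72,-0.65){$P$}; \node at (0.72,1.87){$Q$}; \node at (0.72,3.15){$S$};
\end{scope}
\end{tikzpicture}
\caption{Left: the lasso $\ell_z$ around a circle of type $1$. Right: the picture from which the one-holed torus is sewn. Cuts are dashed.}\label{fig}
\end{figure}

The converse is the key to Theorem~\ref{thm:closed}. It is the place where consistency in genus one enters.

\begin{lemma}\label{lem:lasso}
Suppose that $B_0$ is a simple algebra in $\hZ$. If $\ell_z=0$, then the class of $z$ in \eqref{eq:tube} is zero.
\end{lemma}
\begin{proof}
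For $S\in\Proj\cA$ consider the right picture in Figure~\ref{fig}, with coupons of types $0,0,2$ from bottom to top. Sew the bottom circle to the top one, after shifting one of their base lifts by $a$. The result is a one-holed torus containing the coupon $z$. Its $Q$-line is a loop through $z$ and the handle, disjoint from the $S$-line. Changing $a$ by $1$ changes the winding number of this loop by $\pm1$, and we choose $a$ so that it is $0$. By (C2) the output is
\begin{equation}\label{eq:handle}
\sum_i(Y\otimes e_i)\,z\,(e^i\otimes P)\in\cE^2(S\otimes P,Y\otimes S),
\end{equation}
where $\sum_ie^i\otimes e_i\in\cE^0(S,Q)\otimes\cE^2(Q,S)$ is the non-degenerate copairing $c$, twisted by $N^{\pm a}$ in one factor.

On the other hand, we can cut the torus along both sides of the $Q$-loop. The piece containing the loop is the lasso $\ell_z$, because the winding number is $0$. So \eqref{eq:handle} vanishes if $\ell_z=0$.

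We now recognize \eqref{eq:handle} as a Higman map. Slide a coupon $u\in\cE^0(Q,Q')$ along the $Q$-line through the handle. Its lift changes neither along the whole loop nor along the planar part of the loop. So it does not change in the handle, and
\[\sum_iue^i\otimes e_i=\sum_ie'^i\otimes e'_iu ,\]
where the primed copairing belongs to $Q'$. The copairing is thus a natural isomorphism $\cE^2(-,S)\cong\cE^0(S,-)^*$ of functors on $\cE^0$. It identifies $S\otimes B_2$ with the image of $S\otimes B_0$ under the Nakayama functor of $\cB$. After passing to mates, \eqref{eq:tube} is therefore the source of $h_G$ and \eqref{eq:handle} is the component of $h_G(z)$ at $S\otimes B_0$, for the exact functor
\[G=Y\otimes-\otimes P^\vee:\cB\longrightarrow\cB .\]

By Lemmas~\ref{lem:proj} and~\ref{lem:higman}, it remains to see that $G$ has projective values. The subcategory $\hZ\subset Z(\hA)$ is closed under subobjects. So $B_0$ is simple in $Z(\hA)$, and hence exact \cite{csz}. Now $\hA$ is an exact $Z(\hA)$-module category, with dual category $\hA\boxtimes\hA^{\mathrm{rev}}$ acting by left and right multiplication. Module functors from any exact $Z(\hA)$-module category to $\hA$ form an exact module category over this dual \cite[Sections~3.3 and~3.4]{eo}. For the category of $B_0$-modules in $Z(\hA)$, these functors are the $B_0$-modules in $\hA$, so they form $\cB$. Since $Y\boxtimes P^\vee$ is projective, the claim follows.
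\end{proof}

\subsection{Existence of boundary conditions}

\begin{theorem}\label{thm:closed}
Let $\cA$ be a pivotal finite tensor category and $r\ge0$. A closed $r$-spin system has a simple bulk algebra if and only if it is isomorphic to the closed sector of the system of an $r$-spin algebra $(F,\tau)$ with $F$ simple. The closed system determines $F$ up to Morita equivalence.
\end{theorem}
\begin{proof}
One implication is Proposition~\ref{prop:simple}(iii). For the other, let $B_\bullet$ be simple. In Steps 1 to 4 we work with the underlying framed system, whose bulk algebra is again simple.

\emph{Step 1: The algebra $F$.} Let $F_*$ be the quotient of $B_0$ by a maximal right ideal in $\hA$. This ideal is two-sided by (B1), so $F_*$ is a simple algebra. If $\cV=\svect$, then $F_*\otimes\Cl$ is simple too. Let $F$ be one of these algebras, and mark the data of its framed system by a prime.

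Through the half braiding of $B_0$, every $F$-module is a left $B_0$-module. So $\cB$ acts on $\cM$ by $\otimes_{B_0}$, extending the action of $\hA$. By Proposition~\ref{prop:simple}(i) and \eqref{eq:iota}, this gives a functor $\cE^0\to\cE'^0$ that fixes the morphisms of $\cA$ and commutes with adding lines on both sides. Equivalently, it gives an algebra morphism $\rho:B_0\to B'_0$ in $\hZ$. It is a monomorphism because $B_0$ is simple.

\emph{Step 2: Comparison in degrees $0$ and $1$.} The lasso $\ell_z$ first encircles a state by $Q$, using the half braiding, and then acts by the mate $Q\otimes P\otimes Q^\vee\to Y\otimes B_0$ of $z$. It is therefore defined on $W\st P$ for every left $B_0$-module $W$ in $\hZ$.

Let $P=Y$ be a projective generator of $\cA$. The functor $W\mapsto W\st P$ is exact and faithful, and it is represented by $B_0\otimes L(P^\vee)$. So it identifies the left $B_0$-modules in $\hZ$ with the modules over its endomorphism algebra
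\[\Theta=\Hom\big(I,P\otimes B_0\otimes L(P^\vee)\big).\]
The object $L(P^\vee)=\int^QQ\otimes P^\vee\otimes Q^\vee$ is a quotient of the term in which $Q$ is a projective generator. Hence every element of $\Theta$ is a lasso $\ell_z$.

If $\ell_z$ vanishes on $B_1\st P$, then $z$ has class zero by Lemma~\ref{lem:lasso}. Then $\rho(z)$ has class zero, so $\ell_z$ vanishes on $B'_1\st P$. Since $B_1'\ne0$, we conclude first that $B_1\neq0$. Thus $B_\bullet$ is strongly graded, and $B_1\st P$ is a simple $\Theta$-module with endomorphism algebra $k$. The action of $\Theta$ on $B'_1\st P$ factors through its image $\End_k(B_1\st P)$. It follows that
\[B'_1\cong B_1\otimes V\qquad\text{as left $B_0$-modules in $\hZ$, with } 0\neq V\in\cV .\]
The right $B'_0$-module $W=B_{-1}\otimes_{B_0}B'_1$ has underlying object $B_0\otimes V$, so $\Hom_{B'_0}(B'_0,W)=\Hom_{\hZ}(I,W)=V$. Since $B'_0$ is a simple module with endomorphism algebra $k$, the evaluation $V\otimes B'_0\to W$ is a monomorphism. Comparing lengths shows that $\rho$ is an isomorphism. As $B'_1$ is a simple $B'_0$-module, $V$ is one-dimensional.

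\emph{Step 3: The parity of $V$.} By \eqref{eq:coend}, $B'_1\st P=\int^p\Hom(p,P\otimes p)$, where $p$ runs over the projective $F$-modules. In this description
\begin{equation}\label{eq:lassohole}
\ell_z[p,f]=\big[Q\otimes p,\ (N^bz)_p\circ(Q\otimes f)\big],
\end{equation}
where the subscript $p$ denotes the action of $\cB$ on $\cM$ and $b$ is a universal integer. To see this for $p=R\otimes F$, put the lasso around the standard hole $[R,f]$. Then enclose the coupon $z$ by an arc ending on the free boundary of the hole, as in Lemma~\ref{lem:holes}(iii). By (B2), $N$ is defined on $B_0$ without reference to a system. So the $B_0$-module $B'_1$ depends only on the $\cB$-module category $\cM$.

Passing from $F_*$ to $F_*\otimes\Cl$ tensors $\cK^0$ with $\Cl$. It thus tensors the coend with $\Cl/[\Cl,\Cl]=\Pi k$, and the lassos \eqref{eq:lassohole} act on the first factor only. So $B_1'$ is replaced by $\Pi B'_1$. Since $B_1$ has no odd endomorphism, $V$ is even for exactly one of the two algebras. From now on $F$ is that one. For $\cV=\vect$ we keep $F=F_*$.

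\emph{Step 4: The framed systems agree.} We have an isomorphism $\psi:B_1\to B'_1$ of left modules, and by (B1) of bimodules. Both bulk algebras are strongly $\ZZ$-graded, so $\rho$ and $\psi$ extend to an isomorphism $\Psi:B_\bullet\to B'_\bullet$ of graded algebras in $\hZ$. By (B3), $\varepsilon$ and $\varepsilon'\circ\Psi$ are non-zero vectors in a one-dimensional space. After rescaling $\psi$ by a square root of their ratio, they agree.

By (B2), the algebra automorphisms $\Psi^{-1}N'\Psi$ and $N$ agree on $B_0$. Hence they differ on $B_j$ by $\lambda^j$, for some $\lambda\in k^\times$. Both preserve $\varepsilon$, so $\lambda^2=1$. By (B4), $\lambda^s=1$ with $s$ odd. Thus $\lambda=1$, and $\Psi$ is an isomorphism of framed systems by (B3).

\emph{Step 5: Descent.} Let $r\geq1$. In the framed system underlying an $r$-spin system, the identifications $B_j=B_{j+r}$ are given by multiplication with the image $w\in\Hom_{\hZ}(I,B_r)$ of the unit. By Proposition~\ref{prop:simple}(i), $\tau=\iota(\Psi w)$ is a non-zero even morphism $\id\to\nu^r$ of module functors. It is invertible, because invertible bimodules over a simple algebra are simple.

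By Theorem~\ref{thm:openclosed}, the $r$-spin system of $(F,\tau)$ has the primed system as its underlying framed system. Its element $w'$ satisfies $\iota(w')=\tau$, since $\iota$ preserves units. So $\Psi w=w'$, and $\Psi$ descends to an isomorphism of the $\ZZ_r$-graded triples $(B_\bullet,N,\varepsilon)$. By (B3), the closed $r$-spin systems are isomorphic.

\emph{Step 6: Uniqueness.} We adapt an argument from \cite{sy}. Suppose that the closed system also comes from a simple algebra $\widetilde F$. Write its category of modules $\widetilde\cM$ as the modules over an algebra $\Lambda$ in $\cV$. By Proposition~\ref{prop:simple}(ii), $\cB$ is the category of $\Lambda$-bimodules. The simple quotient $F_*$ of the unit corresponds to a simple quotient algebra $\bar\Lambda$ of $\Lambda$, and the $F_*$-modules correspond to the $\bar\Lambda$-$\Lambda$-bimodules.

Now $\bar\Lambda$ is Morita equivalent to $k$ or $\Cl$, and $\Cl\otimes\Cl$ is Morita equivalent to $k$. Hence $\widetilde\cM$ is equivalent, as a $\cB$-module category, to the modules over $F_*$ or over $F_*\otimes\Cl$. By Step 3, only $F$ gives the $B_0$-module $B_1$. So $\widetilde F$ is Morita equivalent to $F$.
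\end{proof}

\begin{corollary}\label{cor:auto}
An open-closed system with simple bulk algebra and $F_0\ne0$ satisfies \textup{(O)}. Such systems therefore correspond bijectively to the $r$-spin algebras $(F,\tau)$ with $F$ simple.
\end{corollary}
\begin{proof}
Up to a shift of the base lift, the annulus defining $\iota$ is a standard hole read backwards. So (O) says that the maps $\iota_S$ are jointly injective. By \eqref{eq:iota}, their joint kernel in type $j$ is a left $B_0$-submodule of $B_j$ in $\hZ$. If it were non-zero, it would be all of $B_j$. Then $\iota$ would vanish on $B_{-j}B_j=B_0$, although it maps the unit to the unit of $F_0\neq0$. This proves (O).

A product decomposition of $F$ induces one of $B_0$. So the second claim follows from Theorem~\ref{thm:openclosed} and Proposition~\ref{prop:simple}.
\end{proof}

\part{Consequences and examples}

In this part $\cA$ is modular, so that $\nu\cong-\otimes_FF^\vee$ and $Z(\cA)\simeq\bar\cA\boxtimes\cA$.

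\section{The tangential structure required by a theory}

\subsection{Frobenius algebras}
If $F$ is Frobenius, then $F^\vee$ is the regular bimodule twisted by the Nakayama automorphism. So an exact Frobenius algebra gives $r$-spin correlators whenever the $r$-th power of this automorphism is inner. A special Frobenius algebra is exact, because $P\otimes m$ is a summand of the projective module $P\otimes m\otimes F$.

For $r=1$ and $\cV=\vect$, Theorem~\ref{thm:main} therefore contains \cite[Theorem~5.5]{woike}. The bulk object there is a quotient of $LF$, so that system satisfies (O) and is among those classified in Theorem~\ref{thm:openclosed}. For $r=2$ and $\cV=\svect$, we find that the algebraic input of \cite{rsw} yields open-closed spin correlators for every modular category.

\subsection{Rational theories}
The following is in line with the triviality of squared Serre automorphisms over fusion categories, see \cite[Theorem~4.2]{fst}. It can be read off from the correlators.

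\begin{proposition}\label{prop:rational}
If $\cA$ is a modular fusion category, then $\nu^2\cong\id$ for every exact algebra in $\hA$. Hence every framed system that satisfies \textup{(O)}, and every closed framed system with simple bulk algebra, underlies a spin system.
\end{proposition}
\begin{proof}
We may assume that $F$ is simple. The counit is a non-zero even conformal block on the disk, i.e.\ a morphism $B_2\to I$ in the semisimple category $\hZ$. It has a section, which by Proposition~\ref{prop:simple}(i) is a non-zero morphism $\id\to\nu^2$ of module functors. Both functors are simple, so this is an isomorphism. Now apply Theorems~\ref{thm:openclosed} and~\ref{thm:closed}.
\end{proof}

\subsection{Logarithmic theories}

\begin{theorem}\label{thm:orders}
Let $k=\mathbb C$ and $n\ge2$. There are a modular category $\cA$ and a simple algebra $F\in\cA$ whose framed system underlies an $r$-spin system if and only if $n$ divides $r$. If $n\ge3$, its object $B_0$ is not the degree zero bulk object of any closed system on oriented or spin surfaces.
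\end{theorem}
\begin{proof}
Let $\cA\to\cD$ be a surjective pivotal tensor functor to a pivotal finite tensor category. It preserves projective objects \cite[Theorem~2.5]{eo}. So $\cD$ is an indecomposable exact module category, and $\cD\simeq\cA_F$ for a simple algebra $F$. The isomorphisms $\nu(X\otimes p)\cong X\otimes\nu p$ of Section~\ref{sec:nak} exist for all $X\in\cD$. Hence $\nu\cong-\otimes\nu(I)$ as a module functor, and the order of $\nu$ is that of the invertible object $\nu(I)$. This object is dual to the socle of the projective cover of $I$ in $\cD$.

Let $\cC$ be the category of modules over the restricted quantum group $\overline U_q(\mathfrak{sl}_2)$ at $q=e^{i\pi/n}$. This Hopf algebra is unimodular, and its pivot $K^{n+1}$ squares to the distinguished grouplike element \cite{fgst}. So $\cC$ is spherical, and $\cA=Z(\cC)$ is modular \cite[Theorem~5.11]{shimizu}. Let $\cD$ be the category of modules over the Hopf subalgebra generated by $K$ and $E$, which contains the pivot. The functor $\cA\to\cC\to\cD$ is surjective and pivotal. The socle of the projective cover of $I$ in $\cD$ is spanned by the image of the generator under $E^{n-1}$. On it $K$ acts by $q^{2(n-1)}=q^{-2}$, a root of unity of order $n$. The first claim now follows from Theorem~\ref{thm:openclosed}.

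If $n\ge3$, then $\Hom_{\hZ}(I,B_2)=0$ by Proposition~\ref{prop:simple}(i). By (B3), there is no non-zero conformal block on the disk with input $B_0$. In a closed system with $r\in\{1,2\}$ and this degree zero bulk object, the counit would be such a block.
\end{proof}

For odd $n$, the same argument applies to the modular category of $u_q(\mathfrak{sl}_2)$-modules at a primitive $n$-th root of unity and the restriction to the Borel subalgebra. This is the example from the introduction. It defines a full logarithmic conformal field theory on $n$-spin surfaces, and in particular on closed surfaces of every genus $g$ with $n\mid 2g-2$.

\end{document}
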